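\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\z}{\mathfrak z}
\newcommand{\nhat}{\widehat{\mathfrak n}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Algebraic groups over number fields]{The ideal structure of the reduced $C^*$-algebra\\ of an algebraic group over a number field}
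\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primitive ideal space of $C_r^*(G(K))$, with its topology, for every connected linear algebraic group $G$ over a number field $K$. It is a quotient of the product of a coadjoint quasi-orbit space and a compact abelian group. To find the quasi-orbits, we classify the orbit closures of $G(K)$ on the adelic solenoid of an arbitrary rational representation. This was known for groups generated by unipotent elements, through Ratner's theorems; our proof is independent of these and includes all tori.
\end{abstract}
\maketitle

\section*{Introduction}

Laca and Raeburn found the ideals of the Hecke $C^*$-algebra of Bost and Connes, and those of $C_0(\A)\rtimes\Q^*$, in two steps \cite{LR}. A theorem of Williams \cite{Wil} reduces the problem to quasi-orbits and isotropy groups, and an approximation argument shows that the closure of an orbit is decided by local data. The method has since been carried over to number fields \cite{EL,BT}. These algebras all come from the $ax+b$ group, and one would like to know whether the same picture holds for algebraic groups in general.

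We show that it does for the most basic algebra attached to a connected linear algebraic group $G$ over a number field $K$, the reduced $C^*$-algebra of the countable group $G(K)$. For the $ax+b$ group this algebra is $C(\A_K/K)\rtimes K^*$. Its ideals were known for unipotent groups \cite{How,CMP,EK}, for reductive groups \cite{BKKO,BK}, and for some individual solvable groups \cite{BH}. By restriction of scalars we may take $K=\Q$. Let $\n$ be the Lie algebra of the unipotent radical, and let $C$ be the group of rational points of the centre of a Levi subgroup. We prove that
\[
\Prim C_r^*(G(\Q))\cong\big(\mathcal Q(\nhat/G(\Q))\times\widehat C\,\big)/_\sim,
\]
where $\mathcal Q$ denotes the quasi-orbit space, and two characters of $C$ are identified over a quasi-orbit when they agree on an explicit subgroup (Theorem~\ref{prim}).

The main difficulty is to compute the quasi-orbits. The compact group $\nhat$ is an adelic solenoid $X_V=(V\otimes\A)/V$, and we study $X_V$ for every rational representation $V$. When $G(\Q)$ is generated by unipotent one-parameter subgroups, Bekka and Francini deduced from Ratner's theorems that all orbit closures are homogeneous \cite{BF}. For a torus the problem is of the kind considered by Furstenberg and Berend \cite{Fur,Ber}, and reducible actions of that kind are known to have non-homogeneous orbit closures \cite{Mau,LW}. Such closures occur here too: under $t\cdot(a,b)=(ta,t^{-1}b)$, the orbit of a real point stays on a real hyperbola (compare \cite[\S4]{HZ}).

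We prove that every obstruction to density is local, as this one is. Call $x\in X_V$ \emph{tame} if it has a representative whose $G(\Q_p)$-orbit is bounded for almost all $p$. For every $x$ there is a smallest submodule $W$ such that $x$ is tame modulo $W$, and
\[
\big\{\lim\gamma_nx:\ \gamma_n\in G(\Q),\ \gamma_n\to1\text{ at every place}\big\}=x+X_W
\]
(Theorem~\ref{main}). It follows that every orbit closure contains a dense open homogeneous piece, made from local orbits and a subsolenoid. This gives a parametrisation of the quasi-orbit space (Theorem~\ref{qospace}) and a description of its topology (Proposition~\ref{closure}).

The heart of the proof is the case of a torus. For an irreducible representation we adapt the difference set argument of Furstenberg and Berend. For a reducible one, we have to keep an orbit away from several singular sets at once, and we do this with a covering argument. The idea of applying covering dimension to orbits of tori is McMullen's \cite{McM}; see also \cite{Sol}. We reach general groups through a dominant morphism from a torus, together with strong approximation. We use the whole of $G(\Q)$ throughout, and claim nothing for finitely generated subgroups.

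\section{Kirillov's correspondence and Exel's theorem}

We write $\prec$ and $\sim$ for weak containment and weak equivalence, and call a representation \emph{tempered} if it is weakly contained in the regular one. Restriction and induction preserve weak containment and are continuous in the Fell topology. The quasi-orbit space $\mathcal Q(X/\Gamma)$ is the quotient of $X$ which identifies points with the same orbit closure; the quotient map is open.

Let $\n$ be a finite-dimensional nilpotent Lie algebra over $\Q$, and let $N=\exp\n$, both with the discrete topology. For $f\in\nhat$, put $\pi_f=\Ind_{\exp\mathfrak p}^N(f\circ\log)$, where $\mathfrak p$ is a standard polarising subalgebra in the sense of \cite{EK}. The following is \cite[Theorem 1.2]{EK}; see also \cite{How,CMP}.

\begin{theorem}[Kirillov correspondence]\label{kirillov}
The representation $\pi_f$ is irreducible, its kernel does not depend on $\mathfrak p$, and $f\mapsto\ker\pi_f$ induces a homeomorphism of $\mathcal Q(\nhat/N)$ onto $\Prim C^*(N)$.
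\end{theorem}

If $\mathfrak a$ is an ideal and $f$ is trivial on $[\n,\mathfrak a]$, then $\mathfrak a\subset\mathfrak p$ by maximality of $\mathfrak p$. Hence
\begin{equation}\label{scalar}
\pi_f(\exp a)=f(a)1\qquad(a\in\mathfrak a).
\end{equation}

\begin{theorem}[Exel]\label{exel}
Let $\Lambda$ be an amenable normal subgroup of a countable group $\Gamma$, and suppose that $\Gamma/\Lambda$ is linear. Then $\pi\prec\Ind_\Lambda^\Gamma(\pi|_\Lambda)$ for every tempered representation $\pi$ of $\Gamma$.
\end{theorem}

\begin{proof}
The algebra $C_r^*(\Gamma)$ is graded over $\Gamma/\Lambda$, with a faithful expectation $E$ onto $C^*(\Lambda)$, and $\Gamma/\Lambda$ is exact \cite{GHW}. The kernel of the induced representation is $\{b:E(b^*b)\in\ker\pi\}$. By \cite[Theorem 5.1]{Exe}, this is the ideal generated by $\ker\pi\cap C^*(\Lambda)$.
\end{proof}

We also use three criteria for simplicity.
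\begin{enumerate}
\item[(S1)] A twisted group $C^*$-algebra of a countable nilpotent group is simple if, for every $n\ne1$ with finite conjugacy class, some $m$ commutes with $n$ while the corresponding unitaries do not commute \cite{Pac}.
\item[(S2)] The reduced crossed product of a simple $C^*$-algebra by a discrete group is simple if every non-identity element acts by an outer automorphism \cite[Theorem 3.1]{Kis}.
\item[(S3)] Let $\Delta_0$ be normal in $\Delta$, with $\Delta/\Delta_0$ a linear group whose amenable radical is trivial. If $C_r^*(\Delta_0,\sigma)$ is simple for a multiplier $\sigma$ on $\Delta$, then so is $C_r^*(\Delta,\sigma)$ (\cite[\S4]{BK}, with the $C^*$-simplicity theorem for linear groups in \cite{BKKO}).
\end{enumerate}

\section{Tame points of the adelic solenoid}

From now on $G$ is a connected linear algebraic group over $\Q$, and $\Gamma=G(\Q)$, which is Zariski dense in $G$. We write $v$ for places of $\Q$ and $p,q$ for primes, and give $\GG=\prod_vG(\Q_v)$ the product topology. The closure $\Gb$ of $\Gamma$ is an open subgroup of finite index in $\GG$ (\cite[\S3]{San}, \cite[\S7.3]{PR}). Let $G'$ be the product of the unipotent radical and the derived group of a Levi subgroup, so that $G/G'$ is a torus.

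A \emph{module} is a finite-dimensional rational representation $V$ of $G$ over $\Q$, and subspaces are $\Q$-subspaces. We put $V_v=V\otimes\Q_v$, $V_\A=V\otimes\A$ and $X_V=V_\A/V$. The characters of $X_V$ are $\psi(\langle\lambda,\cdot\rangle)$ for $\lambda\in V^*$, where $\psi=\prod\psi_v$ is the standard character of $\A/\Q$. A subspace $W$ gives a closed connected subgroup $X_W$, with annihilator $W^\perp$ and quotient $X_{V/W}$. A basis of $V$ gives lattices $V(\Z_p)$, maximum norms on the $V_v$, and a \emph{size} $\|\xi\|=\sup_v|\xi_v|_v$ on $V_\A$. Sets of bounded size are relatively compact, and $\Q$-linear maps increase size by at most a constant factor.

Let $\MM\subset\Q[G]$ be spanned by $1$ and the matrix coefficients of $V$. For $\lambda\in V^*$, let $c_\lambda:V\to\MM/\Q$ send $\xi$ to the class of $g\mapsto\langle\lambda,g\xi\rangle$. We use the same symbol for the induced maps on $V_\A$ and $X_V$. The kernel of $c_\lambda$ is a submodule, and these kernels intersect in the fixed space $V^G$.

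A torus is \emph{quasi-trivial} if it is the multiplicative group of an \'etale $\Q$-algebra. Every torus is a quotient of such a torus.

\begin{lemma}\label{dominant}
There are a quasi-trivial torus $T$ and a dominant morphism of varieties $\phi:T\to G$ over $\Q$ with $\phi(1)=1$.
\end{lemma}

\begin{proof}
The group $G$ is generated by its $\Q$-tori and the one-parameter subgroups of its unipotent radical \cite[\S18]{Bor}. So the product map from finitely many of these is dominant. Cover each torus by a quasi-trivial one, and map $\mathbb G_m$ to each $\mathbb G_a$ by $s\mapsto s-1$.
\end{proof}

Fix a Galois number field which splits $T$ and a maximal $\Q$-torus $T_0$ of $G$. Let $\Pi$ be the infinite set of primes which split completely in it.

A simple module for a torus is a number field $E$, on which the torus acts through a homomorphism $\chi$ to the multiplicative group. For a place $w$ of $E$ above $v$, we let $|\cdot|_w$ extend $|\cdot|_v$, and we use $\|\xi\|=\sup_w|\xi_w|_w$ as the size. We call $w$ \emph{mobile} if $|\chi|_w$ is non-trivial on the $\Q_v$-points of the torus.

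\begin{lemma}\label{bounded}
For almost all $p$, every $\xi\in V_p$ with bounded $G(\Q_p)$-orbit has the following properties. It is fixed by $G'$, and by $G$ if $p\in\Pi$. Its orbit is compact, and lies in $V(\Z_p)$ if $\xi$ does.
\end{lemma}

\begin{proof}
For almost all $p$ the group $G'$ is quasi-split over $\Q_p$, and so is generated, as an algebraic group, by unipotent one-parameter subgroups over $\Q_p$. These fix $\xi$, since a bounded polynomial is constant. Now $V^{G'}$ is a sum of simple modules $E$ for $G/G'$, and the image of $G(\Q_p)$ in $(G/G')(\Q_p)$ is open of finite index. So the orbit of $\xi$ is bounded exactly when its components at mobile places vanish. The other components are multiplied by units, and range over a closed set. Finally, if $E$ is non-trivial, all places above $\Pi$ are mobile.
\end{proof}

We call $\xi\in V_\A$ \emph{tame} if $G(\Q_p)\xi_p$ is bounded for almost all $p$. A point of $X_V$ is \emph{tame} if it has a tame representative, and \emph{wild} otherwise. By Lemma~\ref{bounded}, a tame representative $\xi$ is unique up to $V^G$, and $g\mapsto g\xi$ is continuous from $\GG$ to $V_\A$. Thus $\GG$ acts on the tame points with continuous orbit maps. Every point of a trivial module is tame.

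For an open neighbourhood $U$ of $1$ in $\GG$, put $\Gamma_U=\Gamma\cap U$, which is Zariski dense in $G$, and
\[
Y_U(x)=\overline{\Gamma_Ux},\qquad \Lim(x)=\bigcap_UY_U(x).
\]
So $\Lim(x)$ consists of the limits of $\gamma_nx$ with $\gamma_n\in\Gamma$ and $\gamma_n\to1$ in $\GG$. We shall often use that $Y_{U'}(y)\subset Y_{U'U}(x)$ for $y\in Y_U(x)$, and that $Y_U(y)\supset(\Gb\cap U)y$ for tame $y$.

\begin{lemma}\label{lim}
\begin{enumerate}
\item[(1)] If $y\in\Lim(x)$, then $\Lim(y)\subset\Lim(x)$.
\item[(2)] If $x'$ is tame, then $\Lim(x+x')=\Lim(x)+x'$.
\item[(3)] A module map $\alpha$ carries $\Lim(x)$ onto $\Lim(\alpha x)$.
\item[(4)] If $W$ is a submodule and $x+X_W\subset\Lim(x)$, then $\Lim(x)$ is invariant under $X_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the preceding remarks, and (3) from compactness. In (4), $Y_{U^2}(x)$ contains $\Gamma_U(x+X_W)=\Gamma_Ux+X_W$, and hence $Y_U(x)+X_W$.
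\end{proof}

We next show that large tame points have nearly dense orbits. Let $h\in\Z[t]$ with $h(0)\ne0$, and let $\mathcal R$ be a finite-dimensional subspace of $\Q[t,1/h]$ containing $1$. Let $S$ be a finite set of places containing $\infty$ and the divisors of $h(0)$. For $v\in S$, let $B_v$ be a compact ball about $0$ in $\Q_v$ on which $h\neq0$. For $p\notin S$, let $B_p=\{t\in\Z_p:|h(t)|_p=1\}$.

\begin{lemma}\label{weil}
For $F\in\mathcal R\otimes\Q_v$, the average of $\psi_v\circ F$ over $B_v$ tends to $0$ as the norm of $F$ modulo constants tends to infinity, uniformly in $v$.
\end{lemma}

\begin{proof}
It suffices to treat sequences $(v_n,F_n)$ in which $v_n$ is constant or tends to infinity. In the first case we may suppose that, modulo constants, $F_n=a_nH_n$, where $|a_n|\to\infty$ and $H_n$ converges to a non-constant function. Outside a set of arbitrarily small measure, $B_v$ is a finite union of balls on which $H_n'$ is eventually bounded away from $0$. The integral over each ball tends to $0$: over $\R$ we integrate by parts, and over $\Q_p$ it eventually vanishes.

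In the second case, modulo constants, $F=p^{-m}H$, where $m\ge1$ and $H$ reduces modulo $p$ to a non-constant rational function of bounded degree. If $m=1$, the average is $O(p^{-1/2})$ by Weil's bound for rational functions \cite{Bom}. If $m\ge2$, the integral vanishes on each residue class on which $H'$ is a unit. There are boundedly many other classes, so the average is $O(p^{-1})$.
\end{proof}

\begin{proposition}\label{decay}
For each $U$ there is a probability measure $\mu$ on $G(\A)$, whose support is compact, contains $1$ and lies in $\Gb\cap U$, such that for every $\lambda\in V^*$
\[
\int\psi(\langle\lambda,g\xi\rangle)\,d\mu(g)\to0\quad\text{as }\|c_\lambda(\xi)\|\to\infty.
\]
In particular, if $y_n$ has a tame representative $\xi_n$ and $\|c_\lambda(\xi_n)\|\to\infty$ for all $\lambda\ne0$, then $\bigcup_nY_U(y_n)$ is dense in $X_V$.
\end{proposition}

\begin{proof}
The torus of Lemma~\ref{dominant} is open in an affine space. Choose finitely many of its rational points whose images in $G$ are not all zeros of a non-zero element of $\MM$. Pass a polynomial curve through them, and through $1$ at $t=0$. Composing with $\phi$ gives a rational curve in $G$, defined where some $h$ is non-zero, along which $\MM$ pulls back injectively. Take $S$ large and the balls $B_v$ small, and let $\mu$ be the image of the normalised Haar measure on $\prod B_v$. Its support lies in $\Gb$ by weak approximation in $\Q$. The integral is a product of local averages of modulus at most $1$, so Lemma~\ref{weil} applies. For the last assertion, the images of $\mu$ under $g\mapsto gy_n$ converge to Haar measure.
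\end{proof}

\section{The action of a torus}

Until Theorem~\ref{torus}, we suppose that $G=T$ is the multiplicative group of an \'etale algebra $A$. Then $\Gb=\GG$. A \emph{basic} neighbourhood has the form $U=\prod_{v\in S}U_v\times\prod_{p\notin S}T(\Q_p)$. Here $S\ni\infty$ is finite, $U_\infty$ is open, symmetric and relatively compact, and the other $U_v$ are compact open subgroups.

Let $E$ be a non-trivial simple module. An element of $E_\A$ is tame exactly when it vanishes at almost all mobile places. A tame point of $X_E$ has just one tame representative, whose size we call the size of the point. Our first lemma supplies elements of $\Gamma_U$ with nearly prescribed absolute values above a finite set of primes.

\begin{lemma}\label{units}
Let $(E_i,\chi_i)$ be finitely many non-trivial simple modules, let $U$ be basic, and let $P$ be a finite set of primes outside $S$. There are a finite-dimensional real vector space $D_P$, linear forms $\ell_w$ on it indexed by the places $w\mid P$ of the $E_i$, a constant $\kappa\ge1$, and a map $s:D_P\to\Gamma_U$ with $s(0)=1$, such that:
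\begin{enumerate}
\item[(1)] $|\chi_i(s(z))|_w$ equals $1$ for finite $w\nmid P$, lies in $[\kappa^{-1},\kappa]$ for infinite $w$, and lies in $e^{\ell_w(z)}[\kappa^{-1},\kappa]$ for $w\mid P$;
\item[(2)] $\sum_{w\mid P}n_w\ell_w=0$ for each $E_i$, where $n_w$ is the local degree;
\item[(3)] forms $\ell_w$ at mobile places above distinct primes are linearly independent, provided there are fewer than $|P|$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ell(a)=(\log|a|_u)_{u\mid P}$, where $u$ runs over places of $A$, sends $T(\Q_P)=\prod_{p\in P}T(\Q_p)$ onto a full lattice. Let $D_P$ be the subspace defined by $\sum n_uz_u=0$ for each field factor of $A$. For $z\in D_P$, choose $a(z)\in T(\Q_P)$ with $\ell(a(z))-z$ bounded. The norms of these ideles are bounded above and below, so they form a relatively compact set in $T(\A)/T(\Q)$.

Let $O=\prod_{v\in S}U_v\times\prod_{p\notin S}T(\Z_p)$. There are finitely many $z_j$ such that each $a(z)$ can be written as $a(z_j)\,o\,s(z)$ with $o\in O$ and $s(z)\in\Gamma$. Then $s(z)\in U$, it is a unit at all primes outside $P$, and $\ell(s(z))-z$ is bounded. We may redefine $s(0)=1$.

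For $w\mid p$, the homomorphism $\log|\chi_i|_w$ on $T(\Q_p)$ is $\ell_w\circ\ell$, where $\ell_w$ is a linear form in the coordinates above $p$, non-zero if $w$ is mobile. This gives (1). By the product formula the form in (2) is bounded on $D_P$, hence zero. Part (3) holds because $D_P$ projects onto the coordinates above $P\setminus\{p_0\}$ for each $p_0\in P$.
\end{proof}

\begin{lemma}\label{simple}
For every $x\in X_E$, the set $\Lim(x)$ contains a tame point.
\end{lemma}

\begin{proof}
By Zorn's lemma and Lemma~\ref{lim}(1), there is a non-empty closed set $M\subset\Lim(x)$ with $\Lim(y)=M$ for all $y\in M$. Suppose that $y\in M$ is wild, with representative $\tilde y$. We first show that $M-M=X_E$.

Fix a basic $U$. Since $\chi(\Gamma_U)$ is infinite, there are non-zero $a_n\in\chi(\Gamma_U)-\chi(\Gamma_U)$ with $a_ny\to0$. Choose $r_n\in E$ with $\eta_n=a_n(\tilde y-r_n)\to0$ in $E_\A$. We may suppose that the $r_n$ are all equal or all distinct. In either case there is a mobile place $w$, above a prime $p\notin S$, with $(\eta_n)_w\ne0$ for all large $n$. In the first case this is because $y$ is wild; in the second, any mobile place will do.

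Apply Lemma~\ref{units} with $P=\{p,q\}$ for another prime $q\notin S$, and choose $z$ with $\ell_w(z)>0$. Given $R$, let $j_n$ be the least integer $j\ge0$ for which $\chi(s(jz))\eta_n$ has a component above $P$ larger than $R$. For large $n$, the components of $\chi(s(j_nz))\eta_n$ above $P$ are bounded independently of $n$, and those away from $P$ tend to $0$. A limit point is therefore tame, of size at least $R$, and its image lies in $Y_{U^2}(y)-Y_{U^2}(y)$. Since $c_\lambda$ is injective for $\lambda\ne0$, Proposition~\ref{decay} gives $Y_{U^3}(y)-Y_{U^3}(y)=X_E$. As $U$ is arbitrary, compactness gives $M-M=X_E$.

Write a tame point $x'$ as $y_1-y_2$ with $y_i\in M$. Then $M=\Lim(y_1)=\Lim(y_2)+x'=M+x'$. The tame points are dense, because they include the image of $E\otimes\R$. So $M=X_E$. But then $M=\Lim(0)=\{0\}$, which is absurd.
\end{proof}

To handle several simple modules at once we need a local form of Lebesgue's covering theorem; compare \cite[Theorem 5.1]{McM}.

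\begin{lemma}\label{cover}
Let $\mathcal F$ be a family of open convex subsets of $\R^k$, $k\ge1$, such that no point lies in more than $k$ members. Suppose that $0$ lies in some member, and that every member containing $0$ is bounded. Then the closure of some member containing $0$ has a point which lies in no member.
\end{lemma}

\begin{proof}
Let $O$ be the union of the members containing $0$. If the conclusion fails, $\overline O$ is covered by finitely many members $\Delta_j$. Let $(u_j)$ be a partition of unity on $\overline O$ subordinate to them. Choose $b_J\in\bigcap_{j\in J}\Delta_j$ whenever this set is non-empty, and put
\[
\Theta(z)=\frac1{m(z)}\int_0^{m(z)}b_{\{j\,:\,u_j(z)>\tau\}}\,d\tau,\qquad m(z)=\max_ju_j(z).
\]
Then $\Theta$ is continuous, and $\Theta(z)$ is a convex combination of at most $k$ of the $b_J$. So the image of $\Theta$ has empty interior. If $u_j(z)=m(z)$, then $z$ and $\Theta(z)$ both lie in $\Delta_j$. For $z\in\partial O$ this $\Delta_j$ does not contain $0$, so the segment from $z$ to $\Theta(z)$ misses $0$. Thus $\Theta$ has degree $1$ at $0$, and its image contains a neighbourhood of $0$. This is a contradiction.
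\end{proof}

\begin{proposition}\label{key}
Let $E_1,\dots,E_k$ be non-trivial simple modules, and let $x=(x_1,\dots,x_k)$ with each $x_i\in X_{E_i}$ wild. For every basic $U$ and every $R\ge1$, the set $Y_U(x)$ contains a point all of whose coordinates are tame and of size greater than $R$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Suppose that the assertion fails for $x$, $U$ and $R$. Choose a basic $U_1$, with the same $S$, such that $U_1^4\subset U$. For a tame point $y_i$ with tame representative $\xi$, let $\Sigma(y_i)$ be the finite set of primes outside $S$ which lie below a mobile place where $\xi\ne0$. Call $y_i$ \emph{small} if $\|\xi\|\le R$ and $|\Sigma(y_i)|<k$.

\smallskip\noindent{\bf Step 1.} \emph{If $y\in Y_{U_1^2}(x)$ has a tame coordinate, then it has a small one.}

Suppose not. Apply the induction hypothesis to the wild coordinates of $y$, with a basic $U'\subset U_1$ which is compact at the primes in $\Sigma(y_i)$ for all tame $y_i$, and very small at $\infty$. Elements of $\Gamma_{U'}$ preserve the absolute values of the tame coordinates at finite places, and hardly change them at infinite places. By compactness we obtain $y'\in Y_{U_1^3}(x)$ whose coordinates are all tame and not small.

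For each coordinate of size greater than $R$, reserve a place of $\Q$ above which it exceeds $R$. For the other coordinates, choose distinct unreserved primes $p_i\in\Sigma(y_i')$; this is possible because $|\Sigma(y_i')|\ge k$. Take $g\in\GG$ trivial away from the $p_i$, with $g_{p_i}$ making the $i$th coordinate larger than $R$. Then $g\in U_1$, so $gy'\in Y_U(x)$, contrary to our assumption.

\smallskip\noindent{\bf Step 2.} \emph{A family of convex sets.}

Choose disjoint sets $P,Q\subset\Pi\setminus S$ with $|P|=k+1$ and $|Q|=2k$, and apply Lemma~\ref{units} to $U_1$ and $P$. By part (3), there is a $k$-dimensional subspace $D\subset D_P$ on which, for each $i$, the forms $\ell_w$ of $E_i$ have no common zero except $0$. Put $R'=2\kappa R$. Only finitely many $a\in E_i$ have $\|a\|\le2\kappa R'$. So there is $\epsilon>0$ such that all the non-zero ones satisfy $|a|_w\ge\epsilon$ for every $w\mid Q$.

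By Lemma~\ref{simple}, there are $t_n\in\Gamma_{U_1}$ with $t_n\to1$ in $\GG$ such that $t_nx$ converges to a point whose first coordinate is tame. Call a representative $\eta$ of $t_nx_i$ \emph{admissible} if $|\eta_w|_w\le R'$ for all $w\nmid P$, and there are at least $k+1$ primes $q\in Q$ such that $|\eta_w|_w<\epsilon$ for all $w\mid q$. For such $\eta$, put
\[
\Delta(\eta)=\{z\in D:\ e^{\ell_w(z)}|\eta_w|_w<R'\text{ for all }w\mid P\}.
\]
This set is open and convex. By Lemma~\ref{units}(2) and the choice of $D$, it is bounded if $\eta_w\ne0$ for all $w\mid P$.

For fixed $n$ and $i$, these sets are disjoint. Indeed, suppose $z\in\Delta(\eta)\cap\Delta(\eta')$. Then $a=\chi_i(s(z))(\eta-\eta')$ lies in $E_i$ and has size at most $2\kappa R'$. Two subsets of $Q$ with $k+1$ elements meet, so $|a|_w<\epsilon$ for some $w\mid Q$. Hence $\eta=\eta'$.

In particular, $t_nx_i$ has at most one admissible representative $\eta_{n,i}$ with $0\in\Delta(\eta_{n,i})$, and it has size at most $R'$. After passing to a subsequence, for each $i$ either $\eta_{n,i}$ never exists, or it always exists and converges to some $\xi_i$. Let $I$ be the set of $i$ for which $\xi_i$ exists and is tame. Let $\mathcal F_n$ be the family of the $\Delta(\eta)$, for $\eta$ an admissible representative of some $t_nx_i$, leaving out $\eta_{n,i}$ when $i\notin I$. No point of $D$ lies in more than $k$ members of $\mathcal F_n$.

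\smallskip\noindent{\bf Step 3.} \emph{Let $z_n\in D$, and suppose that along a subsequence $s(z_n)t_nx$ converges to a point with a tame coordinate. Then $z_n$ lies in a member of $\mathcal F_n$ for all large $n$ in the subsequence.}

By Step 1 the limit has a small coordinate, say the $i$th, with tame representative $\xi$. Choose representatives $\eta_n$ of $t_nx_i$ with $\chi_i(s(z_n))\eta_n\to\xi$. These products eventually have size less than $2R$, and $\xi$ vanishes above at least $k+1$ primes of $Q$. By Lemma~\ref{units}(1), $\eta_n$ is eventually admissible with $z_n\in\Delta(\eta_n)$. If $\eta_n=\eta_{n,i}$ infinitely often, then $\xi_i$ and $\xi$ have the same absolute values at all finite $w\nmid P$, so $i\in I$. Hence $\Delta(\eta_n)$ eventually belongs to $\mathcal F_n$.

\smallskip\noindent{\bf Step 4.} \emph{The contradiction.}

Step 3 with $z_n=0$ shows that $I\ne\emptyset$. For $i\in I$, write $\eta_{n,i}=\chi_i(t_n)(\tilde x_i-r_n)$, where $\tilde x_i$ represents $x_i$ and $r_n\in E_i$. If $r_n=r$ infinitely often, then $\xi_i=\tilde x_i-r$, because $t_n\to1$ at every place. This is impossible, since $x_i$ is wild. So for large $n$ we have $r_n\ne(\tilde x_i)_w$ for all $w\mid P$, and $\Delta(\eta_{n,i})$ is bounded.

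Lemma~\ref{cover} now gives, along a subsequence and for a fixed $i\in I$, points $z_n\in\overline{\Delta(\eta_{n,i})}$ which lie in no member of $\mathcal F_n$. The adeles $\chi_i(s(z_n))\eta_{n,i}$ have size at most $\kappa R'$. Any limit point of them has the same absolute values as $\xi_i$ at the finite places $w\nmid P$, and so is tame. Thus a subsequence of $s(z_n)t_nx$ converges to a point whose $i$th coordinate is tame. This contradicts Step 3.
\end{proof}

\begin{theorem}\label{torus}
Let $G$ be any torus over $\Q$, and let $x\in X_V$. If $W$ is minimal among the submodules modulo which $x$ is tame, then $\Lim(x)=x+X_W$.
\end{theorem}

\begin{proof}
The inclusion $\subset$ follows from Lemma~\ref{lim}. For $\supset$, we may replace $G$ by a quasi-trivial torus mapping onto it. The images of the local groups have finite index, so this changes neither the submodules nor the tame points. Since $W$ has an invariant complement, Lemma~\ref{lim}(2) reduces us to the case $W=V$. By minimality, the image of $x$ in every simple quotient of $V$ is then wild, and no such quotient is trivial.

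Enumerate the non-zero elements $\lambda_j$ of $V^*$, and choose a simple quotient $E_j$ of $V/\ker c_{\lambda_j}$. Apply Proposition~\ref{key} to the images of $x$ in $E_1,\dots,E_n$ and in the summands of a decomposition of $V$ into simple modules. We obtain a tame point $y_n\in Y_U(x)$ whose images in $E_1,\dots,E_n$ have size greater than $n$. Its tame representative $\xi_n$ satisfies $\|c_\lambda(\xi_n)\|\to\infty$ for every $\lambda\ne0$. By Proposition~\ref{decay}, $Y_{U^2}(x)=X_V$.
\end{proof}

\section{The quasi-orbit space of $G(\Q)$}

We return to an arbitrary connected $G$. Call a point of an adelic solenoid \emph{negligible} if it has a representative which vanishes at almost all $p\in\Pi$. The negligible points form a $\Q$-vector space, which is a null set unless the solenoid is trivial. Linear maps preserve negligibility, and injective ones reflect it, because they have left inverses. For $x\in X_V$, define $W_\Pi(x)$ by
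\[
W_\Pi(x)^\perp=\{\lambda\in V^*:c_\lambda(x)\text{ is negligible}\}.
\]
This is a submodule, because $c_{g\lambda}$ is a translate of $c_\lambda$. For a subspace $W$, let $[G,W]$ be the submodule spanned by the $g\xi-\xi$ with $g\in\Gamma$ and $\xi\in W$. Its annihilator is $\{\lambda:c_\lambda(W)=0\}$.

\begin{lemma}\label{negligible}
\begin{enumerate}
\item[(1)] $x+X_{W_\Pi(x)}\subset\Lim(x)$.
\item[(2)] $W_\Pi(x+w)\supset[G,W]$ for almost every $w\in X_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\phi:T\to G$ as in Lemma~\ref{dominant}. Let $\MM'\subset\Q[T]$ be the span of the translates of $\phi^*\MM$. View $V\otimes\MM'$ as a space of functions $T\to V$, on which $T$ acts by translation. Let $\iota(\xi)$ be the function $t\mapsto\phi(t)\xi$, and let $e$ be evaluation at $1$. Then $e(t\cdot\iota(\xi))=\phi(t)\xi$. Theorem~\ref{torus} gives a $T$-submodule $W'$, modulo which $\iota(x)$ is $T$-tame, such that $\Lim(x)\supset x+X_{e(W')}$.

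Suppose $\lambda$ annihilates $e(W')$. Then the $T$-map $F\mapsto\lambda\circ F$ into $\MM'$ vanishes on $W'$, so it sends $\iota(x)$ to a $T$-tame point. The $T$-fixed elements of $\MM'$ are constant, so this point is negligible modulo constants, by Lemma~\ref{bounded}. Since $\phi^*:\MM/\Q\to\MM'/\Q$ is injective, $c_\lambda(x)$ is negligible. Thus $W_\Pi(x)\subset e(W')$, which proves (1).

If $c_\lambda(W)\ne0$, then $c_\lambda$ maps $X_W$ onto a non-trivial solenoid, so $c_\lambda(x+w)$ is negligible only for a null set of $w$. Part (2) follows because $V^*$ is countable.
\end{proof}

\begin{lemma}\label{nonzero}
If $x$ is wild, then $x+X_W\subset\Lim(x)$ for some non-zero subspace $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{negligible} we may suppose that $W_\Pi(x)=0$. Then $x$ is negligible modulo $\bigcap\ker c_\lambda=V^G$. So it has a representative $\xi$ such that $\xi_p$ is $G$-fixed for almost all $p\in\Pi$.

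\smallskip\noindent{\bf Case I.} Suppose that $\xi_p$ is $G'$-fixed for almost all $p$. The image of $T_0(\Q_p)$ has finite index in $(G/G')(\Q_p)$, so $\xi$ is not $T_0$-tame. Nor is $\xi-r$ for any $r\in V$: if it were, a large prime in $\Pi$ would show that $r$ is $T_0$-fixed. So $x$ is wild for $T_0$, and Theorem~\ref{torus} applies.

\smallskip\noindent{\bf Case II.} Otherwise there are infinitely many $p$ for which some unipotent one-parameter subgroup $u_p$ of $G'$ over $\Q_p$ moves $\xi_p$. Fix a neighbourhood $U$, restricting only the places in a finite set $S$. Choose $q\in\Pi\setminus S$ with $\xi_q$ fixed. The simply connected cover of $G'$ has a split Levi subgroup over $\Q_q$, so it satisfies strong approximation away from $q$ \cite[Theorem 7.12]{PR}. Since $\xi_q$ is fixed, no control is needed at $q$, and we get $u_p(\Q_p)x\subset Y_U(x)$ for $p\notin S\cup\{q\}$.

Let $W_p\ne0$ be the smallest subspace whose $\Q_p$-span contains the values of the polynomial $F_p(t)=u_p(t)\xi_p-\xi_p$. For $\lambda\notin W_p^\perp$, the polynomial $\langle\lambda,F_p\rangle$ is not constant. By Lemma~\ref{weil}, the images under $F_p$ of the uniform measures on $p^{-m}\Z_p$ converge to Haar measure on $X_{W_p}$ as $m\to\infty$. Hence $x+X_{W_p}\subset Y_U(x)$.

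Choose a sequence of these primes, independent of $U$, along which the indicator functions of the $W_p^\perp$ converge pointwise. The limit is the indicator function of a subspace $W^\perp$, which is proper because $V^*$ has a finite basis. The Haar measures of the $X_{W_p}$ converge to that of $X_W$. So $x+X_W\subset Y_U(x)$ for every $U$.
\end{proof}

\begin{theorem}\label{main}
For every $x\in X_V$ there is a smallest submodule $W(x)$ modulo which $x$ is tame, and
\[
\Lim(x)=x+X_{W(x)}.
\]
If $\bar x$ is the image of $x$ in $X_{V/W(x)}$, then $\overline{\Gamma x}$ is the inverse image of the closure of $\Gb\bar x$.
\end{theorem}

\begin{proof}
The subspace $W$ of Lemma~\ref{nonzero} can be taken to be a submodule. This is clear if $[G,W]=0$. Otherwise, Lemma~\ref{negligible} gives
\[
x+w+X_{[G,W]}\subset\Lim(x+w)\subset\Lim(x)
\]
for almost all $w\in X_W$, and we let $w\to0$.

Now let $x$ be arbitrary, and let $W$ be a maximal submodule with $x+X_W\subset\Lim(x)$. By Lemma~\ref{lim}(3) and (4), $\Lim(x)$ is the inverse image of $\Lim(\bar x)$, where $\bar x\in X_{V/W}$. By maximality and the first paragraph, $\bar x$ is tame, so $\Lim(x)=x+X_W$. If $x$ is tame modulo another submodule $W'$, then $\Lim(x)\subset x+X_{W'}$, and hence $W\subset W'$. Finally, $\overline{\Gamma x}$ contains $\Gamma x+X_W$, and $\Gamma\bar x$ is dense in $\Gb\bar x$.
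\end{proof}

We can now describe the closure of any invariant set, and thus the topology of the quasi-orbit space, by limits in the adeles rather than in the solenoid. For $\lambda\in W(x)^\perp$, put $h_\lambda(x)=\|c_\lambda(\xi)\|$, where $\xi$ is a tame representative of $x$ modulo $W(x)$. This does not depend on $\xi$. For all other $\lambda$, put $h_\lambda(x)=\infty$. Given a submodule $W$ and $\eta\in(V/W)_\A$, we say that a sequence $x_n$ \emph{has type} $(W,\eta)$ if
\begin{enumerate}
\item[(i)] the $x_n$ are tame modulo $W$, with tame representatives converging to $\eta$ in $(V/W)_\A$;
\item[(ii)] $h_\lambda(x_n)\to\infty$ for every $\lambda\notin W^\perp$.
\end{enumerate}
We write $\eta+X_W$ for the coset in $X_V$ determined by $\eta$.

\begin{proposition}\label{closure}
Every sequence in $X_V$ has a subsequence which has a type. The closure of a $\Gamma$-invariant set $B$ is the union of the cosets $\eta+X_W$, where $(W,\eta)$ runs over the types of sequences in $B$.
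\end{proposition}

\begin{proof}
Pass to a subsequence along which every $h_\lambda(x_n)$ converges in $[0,\infty]$. The $\lambda$ with finite limit form a submodule $W^\perp$, and eventually $W(x_n)\subset W$. The $c_\lambda$ for $\lambda$ in a basis of $W^\perp$ have common kernel $(V/W)^G$ on $V/W$. So tame representatives of the $x_n$ in $(V/W)_\A$ are bounded modulo $(V/W)^G_\A$. After adding rational fixed vectors they are bounded, and a subsequence converges. This proves the first assertion, and shows that $\overline B$ lies in the union.

Conversely, let $x_n\in B$ have type $(W,\eta)$, and take $\mu$ from Proposition~\ref{decay}. Let $\nu_n$ be the $X_{W(x_n)}$-invariant measure whose projection to $X_{V/W(x_n)}$ is the image of $\mu$ under $g\mapsto g\bar x_n$. By Theorem~\ref{main} it is supported in $\overline B$. Its Fourier coefficient at $\lambda$ is zero if $h_\lambda(x_n)=\infty$, and otherwise is the integral in Proposition~\ref{decay}. By (ii), a weak limit $\nu$ is invariant under $X_W$. By (i), its projection to $X_{V/W}$ is the image of $\mu$ under $g\mapsto g\eta$, whose support contains the class of $\eta$. So $\eta+X_W$ lies in the support of $\nu$.
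\end{proof}

For a torus, this reduces orbit closures to a finite calculation. Let $\xi$ be a tame representative of $x$, with bounded orbits outside the finite set $S$. A family $\alpha=(\alpha_v)_{v\in S}$ of cocharacters, with $\alpha_v$ defined over $\Q_v$, splits $\xi$ as $\xi_\alpha^++\xi_\alpha^0+\xi_\alpha^-$ according to the signs of the weights. Components outside $S$ have weight $0$. Let $W_\alpha$ be the smallest submodule with $\xi^+_\alpha\in(W_\alpha)_\A$. Only finitely many splittings occur.

\begin{corollary}\label{toric}
If $G$ is a torus and $x$ is tame, then $\overline{\Gamma x}=\bigcup_\alpha(\Gb\xi_\alpha^0+X_{W_\alpha})$.
\end{corollary}

\begin{proof}
Choose $g_n=(\alpha_v(a_{n,v}))_{v\in S}$ in $\Gb$ with $|a_{n,v}|_v\to\infty$. Then $g_nx$ has type $(W_\alpha,\xi_\alpha^0)$, which gives $\supset$.

Conversely, suppose $\gamma_nx\to y$. For $v\in S$, write $\gamma_n$ as a bounded element times an element $a_n$ of the maximal $\Q_v$-split subtorus. Along a subsequence, $\log|\beta(a_n)|_v$ is bounded or tends to $\pm\infty$ for each weight $\beta$ of that subtorus. The corresponding rational linear equations and strict inequalities have a real solution, so some cocharacter $\alpha_v$ has these signs. Then $\gamma_n\xi_\alpha^-\to0$ and $\gamma_n\xi_\alpha^+\in(W_\alpha)_\A$. Also $\gamma_n\xi^0_\alpha=k_n\xi_\alpha^0$ with $k_n$ in a compact subset of $\GG$, and we may assume $k_n\to k$. Since $\Gb$ is open, $k\xi^0_\alpha=kk_n^{-1}\gamma_n\xi_\alpha^0$ lies in $\Gb\xi_\alpha^0$. Hence $y\in\Gb\xi_\alpha^0+X_{W_\alpha}$.
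\end{proof}

To parametrise the quasi-orbits, we need to know when a tame orbit is locally closed.

\begin{lemma}\label{locclosed}
Let $x$ have a tame representative $\xi$, and put $\OO=\Gb x$ and $Y=\overline\OO$. Then $\OO$ is open in $Y$ if and only if $Y$ is not invariant under $X_W$ for any subspace $W\ne0$. In that case:
\begin{enumerate}
\item[(1)] if $g\in\GG$ and $g\xi-\xi\in V^G_\A$, then $g\xi=\xi$;
\item[(2)] every sequence in $\OO$ converging to $x$ has a subsequence of the form $k_nx$ with $k_n\to1$ in $\Gb$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\OO$ is open in $Y$ and $Y+X_W=Y$, then $\OO-x$ contains a neighbourhood of $0$ in $X_W$. The points of $\OO-x$ are negligible, so $W=0$. For the rest of the proof, suppose that $Y$ is invariant under no $X_W\neq0$. Then $Y$ does not contain $x+X_W$ for any submodule $W\ne0$.

Let $\bar\xi$ be the class of $\xi$ modulo $V^G$. On the stabiliser of $\bar\xi_v$, the map $g\mapsto g\xi_v-\xi_v$ is an algebraic homomorphism to a vector group. So its image on $\Q_v$-points is a $\Q_v$-subspace $N_v$ of $V^G_v$. Since $\Gb$ has finite index and $N_v$ is divisible, $x+N_v\subset\OO$. The closure of $N_v$ in $X_V$ is $X_W$ for a subspace $W\subset V^G$. Hence $N_v=0$, which proves (1).

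Let $g_nx\to x$ with $g_n\in\Gb$. By Proposition~\ref{closure}, a subsequence has type $(0,\xi+r)$ for some $r\in V$. Then $g_n\bar\xi\to\bar\xi+\bar r$, and $\bar r=0$ because $\bar\xi$ vanishes at some prime. In characteristic zero, the orbit map of $G(\Q_v)$ is open onto the orbit with its relative topology. So there are $k_n\to1$ in $\GG$ with $k_n\bar\xi=g_n\bar\xi$. By (1), $k_n\xi=g_n\xi$, and $k_n\in\Gb$ for large $n$. This proves (2).

By Lemma~\ref{bounded}, there is a neighbourhood $U$ of $1$ in $\Gb$ with $Ux$ compact. By (2), $Ux$ is a neighbourhood of $x$ in $\OO$. The same holds at every point of $\OO$, so $\OO$ is locally compact, and hence open in its closure.
\end{proof}

A \emph{local datum} is a pair $(W,\OO)$, where $W$ is a submodule and $\OO$ is a locally closed $\Gb$-orbit of tame points in $X_{V/W}$. We write $\widetilde\OO$ for the inverse image of $\OO$ in $X_V$. The datum is \emph{redundant} if there is a local datum $(W_0,\OO_0)$ with $[G,W]\subset W_0\subsetneq W$ such that $\OO_0$ maps onto $\OO$. When $G$ is reductive, this happens exactly when $W^G\ne0$.

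\begin{theorem}\label{qospace}
The map sending $(W,\OO)$ to the closure of $\widetilde\OO$ is a bijection from the non-redundant local data onto the set of $\Gamma$-orbit closures in $X_V$, and hence onto $\mathcal Q(X_V/\Gamma)$.
\end{theorem}

\begin{proof}
Let $Y=\overline{\Gamma x}$, and let $W$ be the largest subspace with $Y+X_W=Y$. It is a submodule containing $W(x)$. By Lemma~\ref{locclosed}, the $\Gb$-orbit $\OO$ of $x$ in $X_{V/W}$ is locally closed, and $\widetilde\OO$ is dense in $Y$. The same lemma shows that any local datum is determined by the closure of $\widetilde\OO$: we recover $W$ as the largest such subspace, and $\OO$ as the only open dense orbit. It remains to decide which data occur.

Given $(W,\OO)$, Lemma~\ref{negligible} provides $x\in\widetilde\OO$ with $W(x)\supset[G,W]$. Let $(W_0,\OO_0)$ be the datum of $\overline{\Gamma x}$. Then $W_0\supset[G,W]$. Since $\overline{\Gamma x}$ maps onto $\overline\OO$, Lemma~\ref{locclosed} gives $W_0\subset W$, and $\OO_0$ maps onto $\OO$. So if $(W,\OO)$ is not redundant, it is the datum of $\overline{\Gamma x}$.

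Suppose instead that $(W_0,\OO_0)$ makes $(W,\OO)$ redundant. We may assume $W_0=0$, so that $0\ne W\subset V^G$. Let $\xi$ be a tame representative of a point of $\OO_0$. If $g\xi-\xi\in V+W_\A$, then $g\xi-\xi\in W_\A$, because it vanishes at some prime. So $\OO_0\to\OO$ is bijective by Lemma~\ref{locclosed}(1), and it is a homeomorphism by part (2) applied to $\OO$. Thus $\widetilde\OO\cong\OO_0\times X_W$, with $\Gamma$ acting trivially on $X_W$. Since $\widetilde\OO$ is open in its closure, that closure has no dense orbit.
\end{proof}

\section{The primitive ideal space of $C_r^*(G(\Q))$}

Choose a Levi subgroup $L$ of $G$. Then $\Gamma=N\rtimes H$, where $H=L(\Q)$ and $N=\exp\n$ is the group of rational points of the unipotent radical. Let $C$ be the centre of $H$, which is the group of rational points of the centre of $L$. We identify $\nhat$ with $X_V$ for the coadjoint module $V=\n^*$.

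For $f\in\nhat$, let $\kk_f$ be the largest subspace of $\n$ on which every element of $\overline{\Gamma f}$ is trivial; this object also appears in \cite{BF}. It is a $G$-invariant ideal. Let $C_f$ be the kernel of the action of $C$ on $\n/\kk_f$. Then $C_f$ is central modulo $\exp\kk_f$, and $\pi_f$ is trivial on $\exp\kk_f$ by \eqref{scalar}. So for $\chi\in\widehat C$ we can define
\[
\rho(f,\chi)=\Ind_{NC_f}^\Gamma(\pi_f\times\chi|_{C_f}).
\]
This representation is tempered, because $NC_f$ is amenable. For a representation $\pi$ of $\Gamma$, put $Y(\pi)=\{f:\pi_f\prec\pi|_N\}$. By Theorem~\ref{kirillov}, this is a closed invariant set which determines $\pi|_N$ up to weak equivalence. We have $Y(\rho(f,\chi))=\overline{\Gamma f}$, and $C_f$ acts in $\rho(f,\chi)$ by the scalars $\chi$.

We shall show that these two properties determine $\rho(f,\chi)$ up to weak equivalence. The first step uses Theorem~\ref{main} to find a point with small isotropy.

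\begin{lemma}\label{generic}
Every quasi-orbit contains a point $f$ such that each subspace of $\n$ on which $f$ is trivial lies in $\kk_f$.
\end{lemma}

\begin{proof}
Let $Y=\overline{\Gamma f_0}$, and let $\mathfrak a\not\subset\kk_{f_0}$ be a subspace. The points with dense orbit form a dense $G_\delta$ in $Y$, and there are countably many subspaces. So it is enough to show that the closed set $F=\{y\in Y:y|_{\mathfrak a}=1\}$ has empty interior in $Y$.

Otherwise its interior $O$ contains a point $x\in\Gamma f_0$. Put $W=W(x)$. Since $Y$ is $X_W$-invariant, all elements of a neighbourhood of $0$ in $X_W$ are trivial on $\mathfrak a$. As $X_W$ is connected, all its elements are, and so $O$ is $X_W$-invariant. Since $x$ is tame modulo $W$, we get $\Gamma_Ux\subset O$ for some $U$. Thus $x$ is trivial on the span of the $\gamma^{-1}\mathfrak a$ with $\gamma\in\Gamma_U$. By Zariski density this span is $G$-invariant, so it lies in $\kk_x=\kk_{f_0}$. This is a contradiction.
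\end{proof}

Fix such an $f$, and $\chi\in\widehat C$. Write $\kk=\kk_f$, let $\z/\kk$ be the centre of $\n/\kk$, and put $Z=\exp\z$ and $\Lambda=ZC_f$. Then $\Lambda$ is a solvable normal subgroup of $\Gamma$. It is the group of rational points of a normal algebraic subgroup, so $\Gamma/\Lambda$ is linear. Define a character of $\Lambda$ by $\zeta(\exp(a)c)=f(a)\chi(c)$. An element $\gamma$ fixes $\zeta$ exactly when $f$ is trivial on $(\gamma^{-1}-1)\z$. By Lemma~\ref{generic}, the stabiliser of $\zeta$ is therefore $\Gamma_1=NM$, where $M$ is the kernel of $H$ on $\z/\kk$.

\begin{lemma}\label{fibre}
The $C^*$-algebra generated by $\Ind_\Lambda^{\Gamma_1}\zeta$ is simple.
\end{lemma}

\begin{proof}
This algebra is a reduced twisted group algebra of $\Gamma_1/\Lambda$. Put $C_1=M\cap C$. We climb the series $N/Z\subset NC_1/\Lambda\subset\Gamma_1/\Lambda$. Note that $N$ is divisible, and so has no proper subgroup of finite index.

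Let $B$ be the twisted algebra of $N/Z$. Suppose that $n\in N\setminus Z$ has a finite conjugacy class in $N/Z$. Then $n$ is central modulo $Z$, so $[\n,\log n]$ is a subspace of $\z$ not contained in $\kk$. By Lemma~\ref{generic}, $\zeta(mnm^{-1}n^{-1})\ne1$ for some $m\in N$. Hence $B$ is simple by (S1).

After twisting by $\chi$, the algebra of $NC_1/\Lambda$ is the ordinary crossed product $B\rtimes(C_1/C_f)$. Suppose that $c\in C_1$ acts on $B$ as conjugation by a unitary $u$. The moduli of the Fourier coefficients of $u$ form a non-zero element of $\ell^2(N/Z)$, which is invariant under the action $m\cdot n=cmc^{-1}nm^{-1}$ of $N$. This action therefore has a finite orbit, and hence a fixed point $nZ$. So $\Ad c=\Ad n$ on $\n/\z$. One of these is semisimple and the other unipotent, so both are trivial. Since $c$ is also trivial on $\z/\kk$ and is semisimple, $c\in C_f$. By (S2) the crossed product is simple.

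Finally, $M/C_1$ is a normal subgroup of $H/C$, which is Zariski dense in the adjoint group of $L$. The amenable radical of $M/C_1$ is normal in $H/C$, and is virtually solvable by the Tits alternative. Its Zariski closure is a virtually solvable normal subgroup of a connected adjoint semisimple group, and so is trivial. Now apply (S3).
\end{proof}

\begin{proposition}\label{unique}
Let $f\in\nhat$ and $\chi\in\widehat C$. If $\pi$ is tempered, $Y(\pi)=\overline{\Gamma f}$, and $\pi(c)=\chi(c)1$ for $c\in C_f$, then $\pi\sim\rho(f,\chi)$.
\end{proposition}

\begin{proof}
The hypotheses depend only on the quasi-orbit of $f$, and $\rho(f,\chi)$ satisfies them. So we may take $f$ as in Lemma~\ref{generic}, and show that they imply $\pi\sim\Ind_\Lambda^\Gamma\zeta$. By \eqref{scalar}, $\pi|_\Lambda$ is weakly equivalent to the $\Gamma$-orbit of $\zeta$. Hence $\pi\prec\Ind_\Lambda^\Gamma\zeta$ by Theorem~\ref{exel}.

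For the converse we extend a state, as in \cite{AS}. The character $\zeta$ of $\pi(C^*(\Lambda))$ extends to a state $\omega$ of $\pi(C^*(\Gamma))$, and $\Lambda$ lies in its multiplicative domain. So $\omega(\gamma)\zeta(l)=\zeta(\gamma l\gamma^{-1})\omega(\gamma)$ for $l\in\Lambda$, and $\omega$ vanishes on $\Gamma\setminus\Gamma_1$. Its GNS representation is therefore $\Ind_{\Gamma_1}^\Gamma\sigma$, where $\sigma$ is the GNS representation of $\omega|_{\Gamma_1}$. Now $\sigma$ is tempered, and $\sigma|_\Lambda$ is a multiple of $\zeta$. Theorem~\ref{exel} gives $\sigma\prec\Ind_\Lambda^{\Gamma_1}\zeta$, and by Lemma~\ref{fibre} the two are weakly equivalent. Thus $\Ind_\Lambda^\Gamma\zeta\sim\Ind_{\Gamma_1}^\Gamma\sigma\prec\pi$.
\end{proof}

Together with Theorem~\ref{qospace} and Proposition~\ref{closure}, the next theorem describes all the ideals of $C_r^*(\Gamma)$.

\begin{theorem}\label{prim}
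Let $G$ be a connected linear algebraic group over $\Q$. On $\mathcal Q(\nhat/\Gamma)\times\widehat C$, let $([f],\chi)\sim([f'],\chi')$ mean that $[f]=[f']$ and $\chi|_{C_f}=\chi'|_{C_f}$. Then $\Phi:(f,\chi)\mapsto\ker\rho(f,\chi)$ induces a homeomorphism
\[
\big(\mathcal Q(\nhat/\Gamma)\times\widehat C\,\big)/_\sim\ \longrightarrow\ \Prim C_r^*(G(\Q)).
\]
\end{theorem}

\begin{proof}
If $\rho(f,\chi)\sim\pi_1\oplus\pi_2$, then $f\in Y(\pi_j)$ for some $j$, and $\pi_j\sim\rho(f,\chi)$ by Proposition~\ref{unique}. So $\Phi(f,\chi)$ is prime, and it is primitive because $C_r^*(\Gamma)$ is separable. The same proposition shows that the fibres of $\Phi$ are as stated.

Let $\pi$ be tempered and irreducible. Then $Y(\pi)$ is not the union of two proper closed invariant subsets, so by Baire's theorem it equals $\overline{\Gamma f}$ for some $f$. Thus $\pi$ is trivial on $\exp\kk_f$, and $C_f$ acts by a character, which extends to some $\chi\in\widehat C$. By Proposition~\ref{unique}, $\ker\pi=\Phi(f,\chi)$. Hence $\Phi$ is onto.

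It remains to show that $\Phi$ is continuous and open on $\nhat\times\widehat C$. Each $C_f$ is the common kernel of some of the weights of $C$ on $\n$, so only finitely many groups $C_f$ occur. We may therefore work with sequences $f_n$ for which $C_{f_n}=C_0$ is constant. Let $\kk_0$ be the ideal generated by the $(c-1)\n$ with $c\in C_0$. It is $G$-invariant, and all the $f_n$ are trivial on it. If $f_n\to f$, then $f$ is trivial on $\kk_0$ too, and $C_0\subset C_f$.

Suppose $(f_n,\chi_n)\to(f,\chi)$. By Theorem~\ref{kirillov}, $\pi_{f_n}\times\chi_n\to\pi_f\times\chi$ as representations of $(N/\exp\kk_0)\times C_0$. So $\rho(f_n,\chi_n)$ converges to $\Ind_{NC_0}^\Gamma(\pi_f\times\chi)$. This weakly contains $\rho(f,\chi)$, because $C_f/C_0$ is amenable. Thus $\Phi$ is continuous.

Conversely, suppose $\Phi(f_n,\chi_n)\to\Phi(f,\chi)$. Then every subsequence of the $\rho(f_n,\chi_n)$ weakly contains $\rho(f,\chi)$. Restricting to $N$ shows that the distance from $f$ to $\Gamma f_n$ tends to $0$, so after moving $f_n$ in its orbit we have $f_n\to f$. Then $C_0\subset C_f$, and restricting to $C_0$ gives $\chi_n|_{C_0}\to\chi|_{C_0}$. The map $\widehat C\to\widehat{C_0}$ is open, so there are $\chi_n'\to\chi$ with $\chi_n'|_{C_0}=\chi_n|_{C_0}$. Since $\Phi(f_n,\chi'_n)=\Phi(f_n,\chi_n)$, the map $\Phi$ is open.
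\end{proof}

\begin{remark}
(1) If $G$ is solvable, Theorem~\ref{prim} describes the primitive ideal space of the full group $C^*$-algebra. For other groups it concerns only the reduced algebra.

(2) By the proof of Proposition~\ref{unique}, every primitive ideal of $C_r^*(\Gamma)$ is induced from a one-dimensional representation of a solvable normal subgroup. For nilpotent groups, induction from characters goes back to \cite{How}.

(3) Let $\Gamma=\Q^2\rtimes\Q^*$, with $t\cdot(a,b)=(ta,t^{-1}b)$. By Theorem~\ref{main} and Corollary~\ref{toric}, the orbit closures in $(\A/\Q)^2$ are the origin, the two axes, the whole space, and, for each place $v$ and each $c\in\Q_v^*$, the union of the axes with the hyperbola $ab=c$ in $\Q_v^2$. So $\Prim C^*(\Gamma)$ consists of $\widehat{\Q^*}$, two points for the axes, one dense point, and
\[
\R^*\sqcup\Q_2^*\sqcup\Q_3^*\sqcup\Q_5^*\sqcup\cdots.
\]
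Proposition~\ref{closure} gives the closure of a non-empty subset $B$ of this last part. It is the whole space if $|c|_v/v$ is unbounded on $B$, where we read $v=1$ in the denominator at the real place. Otherwise it consists of the closures of the sets $B\cap\Q_v^*$ in $\Q_v^*$, the two axes, and $\widehat{\Q^*}$. Thus every completion of $\Q$ appears in the primitive ideal space of this discrete group.
\end{remark}

\end{document}
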